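\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\CO}{\mathcal{CO}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DL}{\mathcal{D}^{\mathrm{LAD}}}
\newcommand{\DT}{\mathcal{D}^{\mathrm{Ten}}}
\newcommand{\cut}[1]{^{\downarrow #1}}

\title{The Two Maximal Anonymous Domains for Stable and Strategy-Proof Matching with Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which anonymous domains of choice functions, i.e.\ domains closed under relabeling students, guarantee a stable and strategy-proof mechanism in many-to-one matching with contracts. In contrast to earlier maximal domain results, the domain need not contain any unit demand choice function. If colleges have at most $q\geq2$ seats, and there are more than $q$ colleges and more than $q^2$ students, then there are exactly two maximal domains. One is the known domain on which the observable law of aggregate demand holds. On the other, this law is replaced by a new condition that we call tenure. Both bounds on the size of the market are optimal.

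The result covers monotone as well as unrestricted preferences over contract terms. For monotone preferences, all choice functions in the two domains are equivalent to substitutable ones, and the mechanism is group-strategy-proof.
\emph{JEL-classification:} C78, D47
\end{abstract}

\section{Introduction}

A clearing house that assigns students to colleges, or cadets to branches, usually aims for an outcome that is stable and for a procedure in which applicants can safely report their preferences. Often it also has to set the terms of each match, such as a stipend or a length of service \citep{KC82,HM05,SS13}. Whether the two aims are compatible depends on how colleges choose among contracts.

The standard answer is that contracts should be substitutes and that the law of aggregate demand should hold, at least as far as the mechanism can observe. \citet{HKW21} characterize a maximal domain for stable and strategy-proof matching by observable substitutability, the observable law of aggregate demand, and non-manipulability via contractual terms. For students whose preferences are monotone in contract terms, \citet{Sch20} shows that this domain consists of the choice functions that are equivalent to a substitutable choice function satisfying the law of aggregate demand. He also shows that the mechanism is then group-strategy-proof.

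Both results assume that the domain is \emph{unital}: it contains all unit demand choice functions. A college that violates one of the conditions is ruled out by placing it next to a one-seat college whose priorities are tailored to the violation. This leaves open whether the conditions are needed in a market where such colleges do not occur, for example because all colleges use the same kind of admission rule.

In this paper we drop unitality. We only require the domain to be \emph{anonymous}: if an admission rule is allowed, then so is the rule obtained by relabeling the students. Our main result (Theorem~\ref{main}) identifies all anonymous domains that guarantee a stable and strategy-proof mechanism. Observable substitutability remains necessary, since a choice function that violates it is incompatible with a relabeled copy of itself. The observable law of aggregate demand is no longer necessary, and there is exactly one alternative to it. This alternative, \emph{tenure}, says that a student who has displaced another student cannot lose his place as long as the displaced student makes no further offer. Either all choice functions in the domain satisfy the observable law of aggregate demand, or all satisfy tenure.

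The classification holds for any set of admissible rankings of contract terms. For colleges with at most $q$ seats, it requires more than $q$ colleges and more than $q^2$ students, and neither number can be lowered (Theorem~\ref{sharp}). For monotone preferences it yields a version of Schlegel's equivalence theorem without unitality, including group-strategy-proofness (Theorem~\ref{mono}). Finally, one might hope to dispense with domains altogether and characterize the individual choice profiles that admit a stable and strategy-proof mechanism. We show that recognizing these profiles is coNP-hard (Proposition~\ref{hard}).

\subsection{Related Literature}

The necessity of the law of aggregate demand in the presence of a suitable unit demand college goes back to \citet{HM05}. The closest results to ours are those of \citet{HKW21} and \citet{Sch20}. Our counterexamples build on the rejection cycles used by \citet{HM05} and \citet{HKW21}. The new difficulty is that each part of a cycle has to be assembled from copies of the given choice functions. In recent work on matching under constraints, \citet{EY26} also obtain necessity results by adding a one-seat school.

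Several of our tools are known. The order independence of cumulative offers was studied by \citet{HK14}, and the uniqueness of stable and strategy-proof mechanisms by \citet{HK17} and \citet{HKW21}. The virtual choice function in Section~\ref{sec:equiv} is due to \citet{Sch20}, and \citet{Jag19} introduced a related notion of equivalence. The step from individual to group-strategy-proofness follows the reasoning of \citet{BBM16}. \citet{HK26} establish this step on the unrestricted preference domain under strong observable substitutability. Tenure is similar in spirit to the acyclicity condition of \citet{Erg02} and to the absence of interrupters in the sense of \citet{Kes10}. Those papers concern efficiency under responsive priorities, where the law of aggregate demand always holds.

\section{Model and Known Results}

\subsection{Model}

Let $C$, $S$ and $T$ be finite nonempty sets of {\bf colleges}, {\bf students} and {\bf contract terms}. A {\bf contract} is an element of $C\times S\times T$. We identify the contracts of any one college with $S\times T$, so that different colleges can use the same choice function. A {\bf choice function} $Ch$ selects from each $Y\subseteq S\times T$ a subset $Ch(Y)$ with at most one contract per student. All choice functions satisfy the {\bf irrelevance of rejected contracts (IRC)} of \citet{AS13}:
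$$Ch(Y)\subseteq Z\subseteq Y\ \Rightarrow\ Ch(Z)=Ch(Y).$$
We say that $Ch$ has {\bf capacity at most $q$} if $|Ch(Y)|\leq q$ for all $Y$. The case $q=1$ is called {\bf unit demand}.

We fix a nonempty set $\mathcal L$ of linear orders on $T$, the admissible rankings of terms. A {\bf list} is a possibly empty initial segment of an order in $\mathcal L$. The {\bf preferences} of student $s$ are given by the sequence $P_s$ of his acceptable contracts, from best to worst. We admit every sequence such that, for each college $c$, the subsequence $P_s^c$ of contracts with $c$ is a list.\footnote{The ranking of unacceptable contracts plays no role. The cumulative offer mechanism ignores it, and in the impossibility proofs one can fix one such ranking for each sequence.} Preferences are {\bf monotone} if $|\mathcal L|=1$, and {\bf unrestricted} if $\mathcal L$ contains all orders.

For preference profiles $A$ and $P$ we write $A\leq P$ if each $A_s$ is an initial segment of $P_s$, and $A<P$ if in addition $A\neq P$. A {\bf local profile} is a preference profile for a market with one college, i.e.\ a list for each student. Thus $P^c=(P_s^c)_{s\in S}$ is a local profile. When convenient, we identify a profile with the set of its contracts.

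An {\bf allocation} is a set $Y$ of contracts with at most one contract per student. We write $Y_c$ for its contracts with college $c$. Given a {\bf choice profile} $(Ch_c)_{c\in C}$ and preferences $P$, allocation $Y$ is {\bf stable} if
\begin{enumerate}
\item its contracts are acceptable to the students and $Ch_c(Y_c)=Y_c$ for each $c$, and
\item there is no college $c$ and set $Z\neq Y_c$ such that $Z=Ch_c(Y_c\cup Z)$ and each student in $Z$ weakly prefers $Z$ to $Y$.
\end{enumerate}
The {\bf offer profile} of an allocation $Y$ of acceptable contracts is the profile $A\leq P$ obtained by cutting each matched student's sequence after his contract in $Y$. By IRC,
\begin{equation}\label{stab}
Y\text{ is stable}\iff Ch_c(A^c)=Y_c\text{ for each }c\in C.
\end{equation}

\subsection{Mechanisms}

For a given choice profile, a {\bf mechanism} assigns an allocation to each preference profile. It is {\bf stable} if this allocation is always stable. It is {\bf strategy-proof} if no student can ever become strictly better off by misreporting, and {\bf group-strategy-proof} if no nonempty group can ever make all its members strictly better off by misreporting.

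A {\bf domain} $\D$ is a set of choice functions. It {\bf guarantees} a stable and (group-)strategy-proof mechanism if one exists for each choice profile in $\D^C$. A {\bf copy} of $Ch$ is a choice function $Y\mapsto\pi(Ch(\pi^{-1}Y))$, where $\pi$ is a permutation of $S$. In this copy, student $\pi(s)$ {\bf plays the role} of $s$. A domain is {\bf anonymous} if it contains all copies of its members, and {\bf unital} if it contains all unit demand choice functions.

\subsection{Stable Allocations}

We use the following description of the cumulative offer algorithm. A {\bf state} for $P$ is a profile $A\leq P$, which records the offers made so far. A contract in $A^c$ is {\bf held} at $A$ if it belongs to $Ch_c(A^c)$, and is {\bf rejected} otherwise. A student is held if one of his contracts is held, and {\bf free} otherwise. In a {\bf step}, a free student $s$ with $A_s\neq P_s$ offers his next contract. A {\bf run} is a sequence of steps that starts at the empty state. A state is {\bf reachable} if it occurs in a run. This property of $A$ does not depend on the profile $P\geq A$.

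We call $P$ {\bf regular} if no step of a run for $P$ turns a rejected contract into a held one. The next result is known in substance \citep{HK14,HK17,HKW21}. Since we need it for a single preference profile, we prove it in Appendix~\ref{app:prelim}.

\begin{proposition}\label{basic}
If $P$ is regular, then all maximal runs for $P$ end in the same state $\Phi(P)$. The contracts held at $\Phi(P)$ form a stable allocation $\CO(P)$ with offer profile $\Phi(P)$. Every stable and strategy-proof mechanism selects $\CO(P)$ at $P$.
\end{proposition}

Contracts are {\bf substitutes} under $Ch$ if $Z\subseteq Y$ implies $Ch(Y)\cap Z\subseteq Ch(Z)$. The {\bf law of aggregate demand} holds if $Z\subseteq Y$ implies $|Ch(Z)|\leq|Ch(Y)|$. The following conditions of \citet{HKW21} refer to the market with a single college that uses $Ch$. They depend on $\mathcal L$.

\medskip\noindent{\bf Observable Substitutability}: Every local profile is regular.

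\medskip\noindent{\bf Observable Law of Aggregate Demand}: No step of a run lowers the number of held contracts.

\medskip\noindent{\bf Non-Manipulability via Contractual Terms} (for observably substitutable $Ch$): The mechanism $\CO$ is strategy-proof in the one-college market.

\medskip
We denote the set of choice functions with these three properties by $\DL$. A run in a market induces a run at each college. Hence, if all choice functions are observably substitutable, then all preference profiles are regular and $\CO$ is a stable mechanism, the {\bf cumulative offer mechanism}.

Two choice functions are {\bf equivalent} if they make the same choice from each local profile that is reachable under either of them. Equivalent choice functions generate the same runs and the same outcomes in every market.

The known maximal domain results can now be stated. For $|C|\geq2$, a unital domain guarantees a stable and strategy-proof mechanism if and only if it is contained in $\DL$ \citep{HKW21}. For monotone preferences, $\DL$ consists of the choice functions that are equivalent to one satisfying substitutability and the law of aggregate demand \citep{Sch20}. Our proofs do not use these results.

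\section{Results}

\subsection{The Tenure Condition}

We begin with an example in which a violation of the law of aggregate demand is harmless until a different kind of college is added.

\begin{example}\label{ex}
Let $|T|=1$. College $d$ finds three students $i,o,o'$ acceptable. It admits $i$ alone if he applies, and otherwise admits those of $o,o'$ who apply. Contracts are substitutes, but the law of aggregate demand fails.

Add a one-seat college $c$ that ranks $o$ first, $o'$ second and $i$ third. Let $i$ and $o'$ prefer $c$ to $d$, and let $o$ prefer $d$ to $c$. Then $o'$ pushes $i$ out of $c$, $i$ pushes $o$ out of $d$, and $o$ pushes $o'$ out of $c$. Student $o'$ ends up unmatched, although he would have been admitted to $d$ had he applied only there.

The manipulation relies on an application, that of $o'$ to $c$, which causes a rejection and is later rejected itself. No such application exists at $d$: only $i$ causes rejections, and $i$ is never rejected. Indeed, by Proposition~\ref{suff} below, the cumulative offer mechanism is strategy-proof in every market that consists of copies of $d$.\qed
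\end{example}

We now extend this feature of college $d$ to markets with contract terms. For a regular local profile $p$, let $W(p)$ be the set of students who are matched in $\CO(p)$. These students {\bf win} at $p$ and all others {\bf lose}. Let $p_{-t}$ be obtained from $p$ by emptying the list of student $t$. We say that $t$ {\bf displaces} $s$ at $p$ if $s$ wins at $p_{-t}$ and loses at $p$.

\medskip\noindent{\bf Tenure} (for observably substitutable $Ch$): If $t$ displaces $s$ at $p$, then $t$ wins at each local profile $p'\geq p$ with $p'_s=p_s$ and $p'_t=p_t$.

\medskip
The restriction $p'_s=p_s$ leaves room for bidding. For example, a one-seat college with two acceptable students satisfies tenure, however often the two outbid each other. For $|T|=1$, tenure says that students outside $Ch(S)$ never affect the admission of others.

Let $\DT$ be the set of choice functions that satisfy observable substitutability, non-manipulability via contractual terms, and tenure. Both $\DL$ and $\DT$ are anonymous. Neither contains the other: in Example~\ref{ex}, college $d$ belongs only to $\DT$ and college $c$ only to $\DL$.\footnote{An example with one contract term extends to any $T$ and $\mathcal L$ if colleges reject all other terms. By IRC, offers under these terms have no effect.\label{fn}}

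\begin{proposition}\label{suff}
If all colleges have choice functions in $\DL$, or all colleges have choice functions in $\DT$, then the cumulative offer mechanism is stable and strategy-proof.
\end{proposition}

The first case is due to \citet{HKW21}. Appendix~\ref{app:suff} proves both cases.

\subsection{A Maximal Domain Result}

Our main result says that, for anonymous domains, the two cases in Proposition~\ref{suff} are the only ones.

\begin{theorem}\label{main}
Let $q\geq2$, $|C|>q$ and $|S|>q^2$. An anonymous domain $\D$ of choice functions with capacity at most $q$ guarantees a stable and strategy-proof mechanism if and only if
$$\D\subseteq\DL\quad\text{or}\quad\D\subseteq\DT.$$
In particular, there are exactly two maximal such domains.
\end{theorem}

The proof is in Appendix~\ref{app:main}. Its main construction generalizes Example~\ref{ex}. If tenure fails, then some student $t$ displaces a student $s$ and can afterwards be dislodged by further offers from at most $q$ other students. If the observable law of aggregate demand fails, then one student can displace two others. A chain of copies of the second college turns the single rejection of $s$ into enough rejections to dislodge $t$ and to take away his fallback option. Thus $t$ does better by applying to the fallback option only.

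A college that fills $k\geq1$ seats according to a ranking of at least $k+2$ acceptable students violates tenure: the student ranked $k+1$ can displace the student ranked $k+2$, and loses once the top $k$ students apply. By Theorem~\ref{main}, the copies of any one such college restrict the domain as much as all unit demand colleges together.

\begin{corollary}
Under the assumptions of Theorem~\ref{main}, let $\D$ contain a choice function outside $\DT$. Then $\D$ guarantees a stable and strategy-proof mechanism if and only if $\D\subseteq\DL$.
\end{corollary}

The size conditions are exactly the right ones. The following theorem is proved in Appendix~\ref{app:sharp}.

\begin{theorem}\label{sharp}
Let $q\geq2$ and $|S|\geq q+2$. If $|C|\leq q$ or $|S|\leq q^2$, then some anonymous domain of choice functions with capacity at most $q$ guarantees a stable and strategy-proof mechanism and is contained in neither $\DL$ nor $\DT$.
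\end{theorem}

\begin{remark}
No bound on capacities is needed if the size of the market may vary. Consider any family of choice functions, each with finitely many acceptable students. Every finite market of copies of its members has a stable and strategy-proof mechanism if and only if the family is contained in $\DL$ or in $\DT$. For necessity, apply Theorem~\ref{main} to the copies of each pair of members in a sufficiently large market.\qed
\end{remark}

\subsection{Equivalent Choice Functions}\label{sec:equiv}

For monotone preferences, the classification can be expressed through equivalence, and it extends to manipulations by groups.

\begin{theorem}\label{mono}
Let preferences be monotone, $q\geq2$, $|C|>q$ and $|S|>q^2$. For an anonymous domain $\D$ of choice functions with capacity at most $q$, the following are equivalent:
\begin{enumerate}
\item $\D$ guarantees a stable and strategy-proof mechanism.
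\item $\D$ guarantees a stable and group-strategy-proof mechanism.
\item Each member of $\D$ is equivalent to a choice function under which contracts are substitutes. These choice functions can be chosen so that all satisfy the law of aggregate demand or all satisfy tenure.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Lemmas~\ref{local}, \ref{spoil} and \ref{bound} from Appendix~\ref{app:prelim}. Clearly 2 implies 1.

Suppose 1 holds and let $Ch\in\D$. By Theorem~\ref{main}, $\D\subseteq\DL$ or $\D\subseteq\DT$. For $Y\subseteq S\times T$, let $Y^{\min}$ contain each student's worst contract in $Y$, and let $p(Y)$ be the local profile whose lists end in these contracts. The virtual choice function of \citet{Sch20} is
$$Ch'(Y):=\{(s,\tau)\in Y^{\min}:s\in W(p(Y))\}.$$
It agrees with $Ch$ on reachable profiles, so the two are equivalent. By Lemma~\ref{local}(a), contracts are substitutes under $Ch'$. Deleting a rejected contract from $Y$ either leaves $Y^{\min}$ unchanged or shortens the list of a student $s$ who loses at $p(Y)$. In the second case $s$ still loses by Lemma~\ref{local}(b), and by Lemma~\ref{spoil}(a) the set of winners is $W(p(Y)_{-s})$ both before and after. Thus $Ch'$ satisfies IRC. If $Ch\in\DL$, then $|W(p(Y))|$ is nondecreasing in $Y$, which is the law of aggregate demand for $Ch'$. If $Ch\in\DT$, then $Ch'$ satisfies tenure, because equivalent choice functions have the same winners. This proves 3.

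Suppose 3 holds. By equivalence, the members of $\D$ are observably substitutable, and all satisfy the observable law of aggregate demand or all satisfy tenure. In a one-college market, a student who obtains $x$ also obtains $x$ if he cuts his list after $x$. By monotonicity and Lemma~\ref{local}(b), he then obtains $x$ with every list that contains $x$. Hence non-manipulability holds, and $\CO$ is stable and strategy-proof by Proposition~\ref{suff}. To prove group-strategy-proofness, we may assume by equivalence that contracts are substitutes.

Suppose a group $K$ with true profile $P$ deviates to $P'$, and each $s\in K$ obtains a contract $x_s$ that he strictly prefers to $\CO(P)$. Let $\ell_s$ be the list, at the college of $x_s$, that ends in $x_s$. Obtain $P''_s$ from $P_s$ by moving $\ell_s$ to the front. This does not change the set of contracts that $s$ prefers to $\CO(P)$. By strategy-proofness, replacing $P_s$ by $P''_s$ leaves the assignment of $s$ unchanged. Each of the two final states then bounds the other preference profile in the sense of Lemma~\ref{bound}. So the final states contain the same contracts and the whole allocation is unchanged. Repeating this for all $s\in K$ gives $\CO(P'')=\CO(P)$, where $P''_s=P_s$ for $s\notin K$. But $\Phi(P')$ also bounds $P''$, and by Lemma~\ref{bound} each $s\in K$ obtains a contract from $\ell_s$ in $\CO(P'')$. This is a contradiction, so 2 holds.
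\end{proof}

\subsection{A Hardness Result}

A particular market can mix colleges from the two domains and still have a stable and strategy-proof mechanism. Unless $\mathrm P=\mathrm{NP}$, no condition that can be checked in polynomial time tells us when this happens. The proof is in Appendix~\ref{app:sharp}.

\begin{proposition}\label{hard}
It is coNP-hard to decide whether a given choice profile admits a stable and strategy-proof mechanism. This holds even if $|T|=1$, one college is as college $d$ in Example~\ref{ex}, and every other college has unit demand and at most three acceptable students.
\end{proposition}

\section{Conclusion}

Without the assumption that unit demand colleges are present, the two classical conditions for stable and strategy-proof matching have a different status. In sufficiently large markets, observable substitutability is necessary in every anonymous domain. The observable law of aggregate demand has a single alternative, tenure, which fails as soon as the domain contains a college that ranks enough students for a fixed number of seats. Thus the known maximal domain is the relevant one for a much wider range of markets than the earlier proofs cover.

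For non-monotone preferences, our classification concerns individual strategy-proofness only. We have also not described the additional maximal domains that, by Theorem~\ref{sharp}, appear in small markets.

\begin{thebibliography}{99}
\bibitem[Ayg\"un and S\"onmez(2013)]{AS13} Ayg\"un, O. and S\"onmez, T. (2013): ``Matching with Contracts: Comment.'' \emph{American Economic Review}, 103(5): 2050--2051.
\bibitem[Barber\`a et~al.(2016)]{BBM16} Barber\`a, S., Berga, D., and Moreno, B. (2016): ``Group Strategy-Proofness in Private Good Economies.'' \emph{American Economic Review}, 106(4): 1073--1099.
\bibitem[Ehlers and Yenmez(2026)]{EY26} Ehlers, L. and Yenmez, M.~B. (2026): ``Priority Blockers: Welfare and Incentives in Matching under General Constraints.'' arXiv:2609.25481.
\bibitem[Ergin(2002)]{Erg02} Ergin, H. (2002): ``Efficient Resource Allocation on the Basis of Priorities.'' \emph{Econometrica}, 70(6): 2489--2497.
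\bibitem[Fortune et~al.(1980)]{FHW80} Fortune, S., Hopcroft, J., and Wyllie, J. (1980): ``The Directed Subgraph Homeomorphism Problem.'' \emph{Theoretical Computer Science}, 10(2): 111--121.
\bibitem[Hatfield et~al.(2021)]{HKW21} Hatfield, J.~W., Kominers, S.~D., and Westkamp, A. (2021): ``Stability, Strategy-Proofness, and Cumulative Offer Mechanisms.'' \emph{Review of Economic Studies}, 88(3): 1457--1502.
\bibitem[Hatfield and Milgrom(2005)]{HM05} Hatfield, J.~W. and Milgrom, P.~R. (2005): ``Matching with Contracts.'' \emph{American Economic Review}, 95(4): 913--935.
\bibitem[Hirata and Kasuya(2014)]{HK14} Hirata, D. and Kasuya, Y. (2014): ``Cumulative Offer Process is Order-Independent.'' \emph{Economics Letters}, 124(1): 37--40.
\bibitem[Hirata and Kasuya(2017)]{HK17} Hirata, D. and Kasuya, Y. (2017): ``On Stable and Strategy-Proof Rules in Matching Markets with Contracts.'' \emph{Journal of Economic Theory}, 168: 27--43.
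\bibitem[Hirata and Kasuya(2026)]{HK26} Hirata, D. and Kasuya, Y. (2026): ``Strong Observable Substitutability and the Cumulative Offer Mechanism.'' arXiv:2608.27784.
\bibitem[Jagadeesan(2019)]{Jag19} Jagadeesan, R. (2019): ``Cadet-Branch Matching in a Kelso-Crawford Economy.'' \emph{American Economic Journal: Microeconomics}, 11(3): 191--224.
\bibitem[Kelso and Crawford(1982)]{KC82} Kelso, A. and Crawford, V.~P. (1982): ``Job Matching, Coalition Formation, and Gross Substitutes.'' \emph{Econometrica}, 50(6): 1483--1504.
\bibitem[Kesten(2010)]{Kes10} Kesten, O. (2010): ``School Choice with Consent.'' \emph{Quarterly Journal of Economics}, 125(3): 1297--1348.
\bibitem[Schlegel(2020)]{Sch20} Schlegel, J.~C. (2020): ``Equivalent Choice Functions and Stable Mechanisms.'' \emph{Games and Economic Behavior}, 123: 41--53. arXiv:1812.10326.
\bibitem[S\"onmez and Switzer(2013)]{SS13} S\"onmez, T. and Switzer, T.~B. (2013): ``Matching with (Branch-of-Choice) Contracts at the United States Military Academy.'' \emph{Econometrica}, 81(2): 451--488.
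\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{basic} and Auxiliary Lemmas}\label{app:prelim}

A student is {\bf active} in a profile if his sequence is nonempty. For an active student $s$, the profile $P\cut s$ is obtained from $P$ by deleting his last contract. For $K\subseteq S$, the profile $p_K$ is obtained from $p$ by emptying the lists of the students outside $K$. Note that every profile below a regular profile is regular, and that $\Phi(A)=A$ if $A$ is regular and reachable.

\begin{proof}[Proof of Proposition~\ref{basic}]
Suppose two students can make a step at a reachable state. By regularity, each remains free after the step of the other, so the steps commute. By induction on the number of contracts not yet offered, all maximal continuations of a run end in the same state. In a reachable state only the last offer of a student can be held, since his earlier offers were rejected and stay rejected. At $\Phi(P)$ each free student has offered his whole sequence. Hence the held contracts form an allocation with offer profile $\Phi(P)$, which is stable by \eqref{stab}.

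Let $f$ be stable and strategy-proof, and let $z$ be a contract of $P_s$ other than the last one. Applying strategy-proofness in both directions gives
\begin{equation}\label{trunc}
s\text{ obtains }z\text{ in }f(P)\iff s\text{ obtains }z\text{ in }f(P\cut s).
\end{equation}
This does not require regularity. For regular $P$, the same equivalence holds for $\CO$, because a run that ends with $z$ held is maximal for $P$ if and only if it is maximal for $P\cut s$. By induction on the number of contracts in $P$, we have $f(P\cut s)=\CO(P\cut s)$ for all active $s$. Hence $f(P)$ and $\CO(P)$ have the same offer profile, and they coincide by \eqref{stab}.
\end{proof}

\begin{lemma}\label{last}
Let $P$ be reachable, and let $P\cut s$ be regular for each active $s$.
\begin{enumerate}
\item[(a)] Each active $s$ is unmatched in $\CO(P\cut s)$.
\item[(b)] If a stable and strategy-proof mechanism exists, then each contract held at the state $P$ is the last one in its student's sequence.
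\end{enumerate}
\end{lemma}
\begin{proof}
Stop a run that leads to $P$ just before the last offer of $s$. This is a run for $P\cut s$ in which all contracts of $s$ are rejected, which proves (a). Let $f$ be stable and strategy-proof. By (a), Proposition~\ref{basic} and \eqref{trunc}, each student obtains his last contract or nothing in $f(P)$. So the offer profile of $f(P)$ is $P$, and (b) follows from \eqref{stab}.
\end{proof}

A student is a {\bf spoiler} at a regular local profile if he displaces someone there and loses himself. A local profile $p$ is {\bf clean} if it is regular and there is no spoiler at any $e\leq p$.

\begin{lemma}\label{local}
Let $p\leq p'$ be regular local profiles.
\begin{enumerate}
\item[(a)] Contracts rejected at $\Phi(p)$ are rejected at $\Phi(p')$. In particular, if $s$ loses at $p$ and $p_s=p'_s$, then $s$ loses at $p'$.
\item[(b)] If $p$ and $p'$ differ only in the lists of winners at $p$, then $\Phi(p)=\Phi(p')$. In particular, a loser still loses if his own list is shortened.
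\item[(c)] If $p$ is clean and $K\supseteq W(p)$, then $W(p_K)=W(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A maximal run for $p$ extends to a maximal run for $p'$, which gives (a). Under the assumption in (b), it is already maximal for $p'$. For (c), remove the students outside $K$ one at a time. Winners remain winners by (a), and losers remain losers because the removed student is not a spoiler.
\end{proof}

\begin{lemma}\label{spoil}
Let $Ch$ be observably substitutable.
\begin{enumerate}
\item[(a)] If the observable law of aggregate demand or tenure holds, then all local profiles are clean.
\item[(b)] If all local profiles are clean and the observable law of aggregate demand fails, then at some local profile one student displaces two students.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Tenure with $p'=p$ rules out spoilers. Now assume the observable law of aggregate demand, and let $t$ lose at $p$. Then $W(p)\subseteq W(p_{-t})$ by Lemma~\ref{local}(a), and $|W(p)|\geq|W(p_{-t})|$. So $t$ displaces nobody.

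(b) Let a step by student $i$ from $e$ to $r$ lower the number of held contracts. Since $i$ loses at $e$, we have $W(e)=W(e_{-i})=W(r_{-i})$. Thus $|W(r)|<|W(r_{-i})|$, and $i$ displaces someone at $r$. He is not a spoiler, so he wins at $r$. Hence he displaces at least two students.
\end{proof}

A set $Z$ of contracts {\bf bounds} $P$ if, for each student $s$, it contains either all of $P_s$ or an initial segment of $P_s$ whose last contract is chosen from $Z$ by its college.

\begin{lemma}\label{bound}
Let contracts be substitutes for all colleges and let $Z$ bound $P$. Then $\Phi(P)\subseteq Z$. If $Z$ contains an initial segment of $P_s$ whose last contract is chosen from $Z$, then $s$ obtains a contract from this segment in $\CO(P)$.
\end{lemma}
\begin{proof}
As long as the state is contained in $Z$, no contract that is chosen from $Z$ is rejected. So no student moves past such a contract, and no step leaves $Z$.
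\end{proof}

\section{Proof of Proposition~\ref{suff}}\label{app:suff}

Stability follows from Proposition~\ref{basic}. By Lemma~\ref{spoil}(a) there are no spoilers.

Suppose student $t$ obtains, by misreporting, a contract $x$ with a college $d$ that he prefers to his truthful assignment. Cut both his true and his false sequence after $x$. With the cut true sequence he is unmatched, since a run for the true sequence rejects $x$. Call the resulting final state $G$. With the cut false sequence he still obtains $x$. Call this final state $F$. For $s\neq t$, the sequences $F_s$ and $G_s$ are initial segments of the same sequence. In both cases of the proposition we will find a local profile $e\geq F^d$ at $d$ such that
\begin{equation}\label{goal}
e_t=F^d_t,\qquad t\text{ wins at }e,\qquad t\text{ loses if }e_t\text{ is replaced by }G^d_t.
\end{equation}
By Lemma~\ref{local}(a), the contract that $t$ wins at $e$ is $x$. Since $x$ is on the list $G_t^d$, this contradicts non-manipulability via contractual terms.

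\medskip\noindent{\bf Case 1: All choice functions are in $\DL$.}
Let $A_t=F_t$, and for $s\neq t$ let $A_s$ be the longer of $F_s$ and $G_s$. Suppose $s$ wins at $A^c$. If $A_s=F_s$, then he wins at $F^c$ by Lemma~\ref{local}(a). Otherwise $A_s=G_s$ is longer than $F_s$, so he is matched at $F$. In this case he wins at $(G^c)_{-t}$ by Lemma~\ref{local}(a), and hence at $G^c$, because $t$ is not a spoiler. Thus each student wins at $A^c$ for at most one college $c$, and only if he is matched at $F$.

By the observable law of aggregate demand, each $A^c$ has at least as many winners as $F^c$. So every student who is matched at $F$ wins at some $A^c$. For $t$, this college must be $d$. Since $t$ loses at $G^d$, Lemma~\ref{local}(a) shows that $e=A^d$ satisfies \eqref{goal}.

\medskip\noindent{\bf Case 2: All choice functions are in $\DT$.}
Let $N_c$ be the set of students held by $c$ at $G$. These sets are disjoint and do not contain $t$.

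\medskip\noindent\emph{Claim 1. If $s\notin N_c$ loses at a local profile $p\leq G^c$, then $s$ loses at $p_{N_c\cup\{s\}}$.}

\smallskip
We remove students one at a time, so it suffices to show that no $u\notin N_c\cup\{s\}$ displaces $s$ at any $p\leq G^c$. Both $u$ and $s$ lose at $G^c$, and $s$ is not a spoiler, so $u$ loses at $(G^c)_{-s}$. By Lemma~\ref{local}(a) and (b), $u$ still loses after we give $s$ the list $p_s$ and shorten the list of $u$ to $p_u$. The resulting profile lies above $p$ and agrees with $p$ for $s$ and $u$. By tenure, $u$ does not displace $s$ at $p$.

\medskip\noindent\emph{Claim 2. If a contract $z$ between $s\neq t$ and $c$ is held at $F$ and rejected at $G$, then $s\in N_c$.}

\smallskip
Fix a run that leads to $G$. Among the contracts that violate the claim, let $z$ be one that is rejected first, and let $E$ be the state at which this happens. Then $E_s=F_s$ and $s$ loses at $E^c$. By Claim 1, he loses at $p:=(E^c)_{N_c\cup\{s\}}$.

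Consider $v\in N_c$ for whom $E_v$ is longer than $F_v$. The last contract of $F_v$ is held at $F$ and was rejected before $z$ in the fixed run. By the choice of $z$, it is a contract with $c$. So $v$ wins at $F^c$. Extend the lists of all such $v$ in $F^c$ to $E_v^c$. The resulting profile lies above $p$ and gives $s$ the list $p_s$. By Lemma~\ref{local}(b), $s$ wins there. This contradicts Lemma~\ref{local}(a) and proves the claim.

\medskip
By Claim 2, each $v\in N_d$ for whom $G_v$ is longer than $F_v$ wins at $F^d$. Obtain $e$ from $F^d$ by extending the lists of these students to $G_v^d$. By Lemma~\ref{local}(b), $t$ wins at $e$. Replacing $e_t$ by $G_t^d$ gives a profile above $(G^d)_{N_d\cup\{t\}}$, at which $t$ loses by Lemma~\ref{local}(c) and (a). Thus \eqref{goal} holds.\qed

\section{Proof of Theorem~\ref{main}}\label{app:main}

Sufficiency is Proposition~\ref{suff}. The last sentence of the theorem follows from the first part and Example~\ref{ex}. For necessity, let $\D$ guarantee a stable and strategy-proof mechanism. In the markets below, colleges that are not mentioned have arbitrary choice functions from $\D$ and are listed by nobody. Students who are not mentioned list nothing.

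\subsection*{Step 1: For each $Ch\in\D$, all local profiles are clean}

Suppose not, and let $p$ be a minimal local profile that is not clean. There are two possibilities.

\medskip\noindent\emph{Type S: $p$ is regular.} Then a spoiler $t$ displaces a student $s$ at $p$. Both have the same lists in $\Phi(p)$ as in $p$, and by Lemma~\ref{local}(a), $t$ is also a spoiler at $\Phi(p)$. By minimality $p=\Phi(p)$, so $p$ is reachable.

\medskip\noindent\emph{Type R: $p$ is not regular.} By minimality, the offending step ends in the state $p$, so again $p$ is reachable. In this step a student $a$ offers a contract $x$ at the state $p^-:=p\cut a$, and a contract $y$ of a student $b$ is rejected at $p^-$ but held at $p$. By IRC, $x$ is held at $p$, so $a\neq b$. Apply Lemma~\ref{last}(b) to a market in which only one college is listed. It shows that only last contracts are held at $p$. So $y$ is the last contract of $p_b$, and both $a$ and $b$ lose at $p^-$.

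\medskip\noindent{\bf Case 1: A displacement occurs at some profile $r<p$.}
Choose $r$ minimal, and let $i$ displace $o$ at $r$. Since $r$ is clean, $i$ wins at $r$. By Lemma~\ref{local}, $i$ also displaces $o$ at $\Phi(r)$ and at $r_{W(r)\cup\{o\}}$. Hence $r$ is reachable and has at most $q-1$ active students besides $i$ and $o$. Moreover,
\begin{equation}\label{wire}
o\text{ wins at }r\cut v\text{ for each active }v\neq o,
\end{equation}
since otherwise $i$ would displace $o$ at $r\cut v$.

Give $Ch$ to a college $c$ and a copy of $Ch$ to a college $d$. For type S, let $s$ and $t$ play the roles of $i$ and $o$ at $d$, and give the other active roles of $r$ to further students who lose at $p$. For type R, let $b$ and $a$ play the roles of $i$ and $o$, and give the other active roles to further students who lose at $p^-$. There are enough such students, because there are at most $q$ winners and $|S|\geq q^2+1\geq2q+1$.

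For type S, let each student rank first his list in $p$ at $c$, and then the list of his role in $r$ at $d$. This profile is regular. In one run, the offers at $c$ first reach $p$. All students with an active role at $d$ are then free, and the offers at $d$ reach $r$. So $t$ is unmatched. Suppose instead that $t$ reports only $r_o$ at $d$. The profile is again regular. After a maximal run for $p_{-t}$ at $c$, student $s$ is held, and $c$ receives no further offers. So $s$ never applies to $d$. Since $o$ wins at $r_{-i}$, student $t$ is matched. By Proposition~\ref{basic}, no stable mechanism is strategy-proof.

For type R, define $P$ in the same way, except that $a$ ranks first $p^-_a$ at $c$, then $r_o$ at $d$, and then $x$. The state $P$ is reachable: the offers at $c$ reach $p^-$, the offers at $d$ reach $r$, and then $a$ offers $x$. We claim that $P\cut v$ is regular for each active $v$. If the last contract of $v$ is with $c$, then the local profile of $P\cut v$ at $c$ is strictly below $p$, so both local profiles are regular. If it is with $d$, then $v\neq a$, and by \eqref{wire} no run rejects all contracts of $a$ at $d$. So $x$ is never offered, and the offers stay below the regular profiles $p^-$ and $r$. This proves the claim. By Lemma~\ref{last}(b), only last contracts are held at $P$. But $y$ is held at $P$ and is followed in $P_b$ by the nonempty list $r_i$, a contradiction.

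\medskip\noindent{\bf Case 2: No displacement occurs at any profile $e<p$.}
Then a student wins at $e<p$ if and only if he wins when he is the only applicant, with the same list. By Lemma~\ref{last}(a), each active $v$ loses at $p\cut v$. With Lemma~\ref{local}(b), it follows that $v$ loses as the only applicant with any proper initial segment of $p_v$. A winner $v$ at $e<p$ also wins at $\Phi(e)$, and therefore $\Phi(e)_v=p_v$. Thus, for each $e<p$, we have $\Phi(e)=e$, and only last contracts of the lists in $p$ are held at $e$.

For type S, this gives $\Phi(p_{-t})=p_{-t}$. By IRC, the same contracts are held at $p_{-t}$ as at $p$. So $s$ loses at $p_{-t}$, a contradiction.

For type R, student $b$ loses at $p^-$ with the list $p_b$. Hence he loses with this list at every $e<p$. Combining the above,
\begin{equation}\label{only}
\text{at any }e\leq p\text{ only last contracts of }p\text{ are held, and }b\text{ is held only if }e=p.
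\end{equation}
If an active student were free at $p$, then by IRC we could empty his list and $b$ would still be held. So $p$ has at most $q$ active students.

Give $Ch$ to college $c$. Give to college $c'$ a copy in which $a$ and $b$ exchange roles and the other active roles are played by students who are not active in $p$. Student $b$ ranks first $p_b$ at $c$ and then $p_a$ at $c'$. Student $a$ ranks first $p_b$ at $c'$ and then $p_a$ at $c$. The other students with an active role report the list of that role at its college.

Suppose $a$ reports only his list at $c'$, and consider a stable allocation. By \eqref{stab} and \eqref{only}, $b$ has no contract with $c$, and each student with an active role at $c'$ obtains his last contract or nothing. So the offer profile at $c'$ is the copy of $p$, and $a$ obtains the copy of $y$. A stable and strategy-proof mechanism must therefore match $a$ to $c'$ when he reports truthfully. By symmetry it must match $b$ to $c$. But if $a$ is matched to $c'$, then the offer profile at $c$ is strictly below $p$. This contradicts \eqref{only}.

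\subsection*{Step 2: Non-manipulability}

By Step 1, all members of $\D$ are observably substitutable. By Proposition~\ref{basic}, $\CO$ is strategy-proof for each choice profile in $\D^C$. Restricting to preferences that list a single college shows that each member of $\D$ is non-manipulable via contractual terms.

\subsection*{Step 3: The two conditions cannot both fail}

Suppose that $Ch^1\in\D$ violates the observable law of aggregate demand and $Ch^2\in\D$ violates tenure. The two may coincide. We construct a market in which $\CO$ is manipulable, which completes the proof.

\medskip\noindent{\bf The first violation.}
By Lemma~\ref{spoil}(b), under $Ch^1$ a student $i$ displaces two students $o,o'$ at some profile $r$. By Lemma~\ref{local}, we may assume that all active students other than $o,o'$ win at $r$. Then all active students of $r_{-i}$ win at $r_{-i}$. So there are at most $q-2$ active students besides $i,o,o'$. We call them helpers, and add helpers with empty lists so that there are exactly $q-2$. As there are no spoilers,
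\begin{equation}\label{fork}
o\text{ loses at }r_{-o'}\quad\text{and}\quad o'\text{ loses at }r_{-o}.
\end{equation}

\noindent{\bf The second violation.}
Under $Ch^2$, a student $t$ displaces a student $s$ at some $p$, and loses at some $p'\geq p$ with $p'_s=p_s$ and $p'_t=p_t$. Note that $t$ wins at $p$ and that $s,t\notin W(p')$. By Lemma~\ref{local}, we may assume that all active students of $p$ other than $s$ win at $p$.

For $U\subseteq W(p')$, obtain $p[U]$ from $p$ by giving the members of $U$ their lists in $p'$. By Lemma~\ref{local}(c) and (a), $t$ loses at $p[W(p')]$. Let $U=\{u_1,\ldots,u_k\}$ be a minimal subset of $W(p')$ such that $t$ loses at $p[U]$. Then $1\leq k\leq q$. Let $H$ be the set of active students of $p$ outside $U\cup\{s,t\}$, so that $|H|\leq q-1$. At $p[U\setminus\{u_k\}]$, student $t$ wins by minimality and $u_1,\ldots,u_{k-1}$ win by Lemma~\ref{local}(a). Because of the capacity bound,
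\begin{equation}\label{full}
\text{if }k=q,\text{ then all members of }H\text{ lose at }p[U\setminus\{u_k\}].
\end{equation}

\noindent{\bf The market.}
College $c$ uses $Ch^2$. Put $v_0=s$ and $v_k=t$, and take new students $v_1,\ldots,v_{k-1}$. For $j=1,\ldots,k$, college $d_j$ uses a copy of $Ch^1$ in which $v_{j-1},u_j,v_j$ play the roles of $i,o,o'$, and $q-2$ new students play the helpers. Preferences, from best to worst, are:
\begin{align*}
s&:\quad p_s\text{ at }c,\quad r_i\text{ at }d_1;\\
v_j\ (0<j<k)&:\quad r_{o'}\text{ at }d_j,\quad r_i\text{ at }d_{j+1};\\
t&:\quad p_t\text{ at }c,\quad r_{o'}\text{ at }d_k;\\
u_j&:\quad p_{u_j}\text{ at }c,\quad r_o\text{ at }d_j,\quad\text{the rest of }p'_{u_j}\text{ at }c.
\end{align*}
Each $h\in H$ lists $p_h$ at $c$, and each helper lists his part of $r$ at his college.

This uses $k+1\leq|C|$ colleges and
$$2+k+|H|+(k-1)+k(q-2)=kq+1+|H|$$
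students. If $k<q$, this number is at most $q^2$. If $k=q$, we use the members of $H$ twice. Each $h\in H$ takes the place of a different one of the $q-1$ students consisting of $v_{q-1}$ and the helpers of $d_q$. He ranks first $p_h$ at $c$, followed by the sequence of the student he replaces. Then $q^2+1$ students suffice. Call the resulting profile $P$.

\medskip\noindent{\bf Student $t$ is unmatched at $P$.}
Let $G=\Phi(P)$. In this paragraph and the next, ``held'' refers to $G$. An initial segment of $P_v^\gamma$ is \emph{available} at college $\gamma$ if $v$ is held by $\gamma$ or has offered the whole segment. This is the case unless $v$ is held by another college under a contract that he ranks above the end of the segment. We use the following observation: if all lists of a local profile $e\leq P^\gamma$ are available, $e_v=P^\gamma_v$, and $v$ loses at $e$, then $v$ is not held by $\gamma$. To see this, extend the lists of the winners in $G^\gamma$ to their lists in $P^\gamma$. The resulting profile lies above $e$, and Lemma~\ref{local}(a) and (b) apply.

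The lists of $p$ are available at $c$, so $s$ is not held by $c$. We show by induction on $j$ that neither $u_j$ nor $v_j$ is held by $d_j$. Assume this for all smaller indices. If $j=k=q$, then the lists of $p[U\setminus\{u_k\}]$ are available at $c$, so by \eqref{full} no member of $H$ is held by $c$. Hence, for every $j$, the lists of $v_{j-1}$ and of the helpers are available at $d_j$. If $u_j$ were held by $d_j$, then all lists of $r_{-o'}$ would be available there, and \eqref{fork} would give a contradiction. The same argument with $r_{-o}$ applies to $v_j$. This completes the induction. It follows that the lists of $p[U]$ are available at $c$. So $t$ is held neither by $c$ nor by $d_k$.

\medskip\noindent{\bf Student $t$ can manipulate.}
Let $t$ report only $r_{o'}$ at $d_k$. First carry out a maximal run for $p_{-t}$ at $c$. At its end, $s$ and all members of $H$ are held, and each $u_j$ is held or has offered all of $p_{u_j}$. Next, at each $d_j$, carry out a maximal run for the lists of those among $u_j$, $v_j$ and the helpers who are not held by $c$. This local profile is obtained from $r_{-i}$ by emptying lists, so all its active students win by Lemma~\ref{local}(a). Now every active student in the market is held, and the run is maximal. Student $t$ obtains an acceptable contract with $d_k$.\qed

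\section{Proofs of Theorem~\ref{sharp} and Proposition~\ref{hard}}\label{app:sharp}

Both proofs use the following description of a manipulation.

\begin{lemma}\label{manip}
Let $|T|=1$, let contracts be substitutes for all colleges, and suppose $\CO$ is not strategy-proof. Then there are a student $m$ and two profiles that differ only in his report, with final states $F\subseteq G$, such that:
\begin{enumerate}
\item[(a)] In the first profile $m$ reports a single contract $x$, which is held at $F$.
\item[(b)] Student $m$ is unmatched at $G$.
\item[(c)] For some $x'\in G_m\setminus\{x\}$, a contract that is held at $F$ is rejected from $F\cup\{x'\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
As in Appendix~\ref{app:suff}, there are sequences $Q,Q'$ of a student $m$, both ending in $x$, such that he is unmatched under $Q$ and obtains $x$ under $Q'$. Let $G$ be the final state under $Q$, and $F$ the final state when $m$ reports only $x$. The final states under $Q'$ and under $Q$ both bound the profile in which he reports only $x$. Lemma~\ref{bound} gives (a) and $F\subseteq G$. Suppose (c) fails. Since $m$ has only one contract with each college, all contracts held at $F$ are chosen from $F\cup Q$. Then $F\cup Q$ bounds the profile in which $m$ reports $Q$, and $m$ is matched there by Lemma~\ref{bound}. This is a contradiction.
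\end{proof}

In this situation, we say that a student {\bf moves} if he has a contract that is held at $F$ and rejected at $G$. The college of this contract is {\bf affected}. Student $m$ moves. By IRC, each affected college holds at $G$ a contract outside $F$. A student who is held at $G$ under a contract outside $F$ is different from $m$, and he moves.

\begin{proof}[Proof of Theorem~\ref{sharp}]
By footnote~\ref{fn}, it suffices to consider $|T|=1$. Let $\D$ consist of all copies of the following two choice functions. Students who are not named are always rejected.
\begin{itemize}
\item Type A always admits $z_1,\ldots,z_q$ when they apply. It admits $t$ unless all $z_j$ apply. It admits $s$ if and only if neither $t$ nor any $z_j$ applies.
\item Type B always admits $i_1,\ldots,i_{q-1}$ when they apply. It admits $o$ and $o'$ unless all $i_j$ apply.
\end{itemize}
Both satisfy IRC and substitutability and have capacity at most $q$. Type A violates tenure, since $t$ displaces $s$ and loses when all $z_j$ apply. Type B violates the observable law of aggregate demand. So $\D$ is contained in neither $\DL$ nor $\DT$.

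Suppose $\CO$ is manipulable for a choice profile in $\D^C$, and apply Lemma~\ref{manip}. The contract $x'$ causes a rejection and is itself rejected at $G$. So $m$ plays the role of $t$ at a college $c$ of type A, which holds its student $s$ at $F$. Thus $c$ is affected, none of its students $z_j$ has applied to it at $F$, and all $q$ of them are held by $c$ at $G$.

Let $\alpha$ and $\beta$ be the numbers of affected colleges of types A and B. A college of type A holds at most one student whom it could later reject, and a college of type B at most two. So at most $\alpha+2\beta$ students move. On the other hand, the moving students include $m$, the $q$ students held by $c$ at $G$, and one student held at $G$ by each other affected college. Hence
$$1+q+(\alpha+\beta-1)\leq\alpha+2\beta,$$
that is, $\beta\geq q$. Counting $c$, we get $|C|\geq q+1$. At $G$, each affected college of type B holds $q-1$ students, $c$ holds $q$ students, and $m$ is unmatched. So $|S|\geq q(q-1)+q+1=q^2+1$. Therefore $\CO$ is strategy-proof whenever $|C|\leq q$ or $|S|\leq q^2$.
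\end{proof}

\begin{proof}[Proof of Proposition~\ref{hard}]
The following problem is NP-complete \citep{FHW80}: given a directed graph without loops and four distinct vertices $s,i,o,u$, decide whether there are vertex-disjoint paths from $s$ to $i$ and from $o$ to $u$.

Let the students be the vertices and one further student $t$. For each arc $(v,w)$ there is a one-seat college that ranks $v$ above $w$ and accepts nobody else. A one-seat college $c$ ranks $u$ above $t$ above $s$ and accepts nobody else. College $d$ is as in Example~\ref{ex}, with $o'=t$. Contracts are substitutes. By Proposition~\ref{basic}, it suffices to show that $\CO$ is manipulable if and only if the two paths exist.

Suppose they exist. Each student on a path lists first the college of the arc by which the path enters him, and then the college of the arc by which it leaves him. At the endpoints, $s$ and $u$ use $c$ in place of the missing arc, and $i$ and $o$ use $d$. Student $t$ lists $c$ and then $d$, and the remaining students list nothing. Then $t$ pushes $s$ out of $c$, and rejections travel along the first path until $i$ applies to $d$. This pushes out $o$, and rejections travel along the second path until $u$ applies to $c$. So $t$ is unmatched. If $t$ lists only $d$, then all active students obtain their first reported choice, so $t$ gains.

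Conversely, suppose $\CO$ is manipulable and apply Lemma~\ref{manip}. The only contract that can both cause a rejection and be rejected is the one between $t$ and $c$. So $m=t$, and $x$ is his contract with $d$. Hence $i$ is held by $d$ at $G$ but has not applied to $d$ at $F$, and so $i$ moves.

Let $M$ be the set of moving students other than $t$. For $v\in M$, the college that holds $v$ at $F$ holds exactly one student $g(v)$ at $G$, and $g(v)\in M$. No college holds two members of $M$ at $F$, so $g$ is a permutation of $M$. Consider the cycle of $g$ that contains $i$. It contains $o$, with $g(o)=i$.

Suppose no member of this cycle is held by $c$ at $F$. Then, in a run that leads to $G$, the contract that a member $v$ holds at $F$ is rejected only after $g(v)$ applies to its college. This happens only after the contract that $g(v)$ holds at $F$ has been rejected. That is impossible along a cycle. So the cycle contains a student who is held by $c$ at $F$. This student is $s$, and $g(s)=u$. For each member $v\neq o,s$ of the cycle, $(g(v),v)$ is an arc. These arcs form vertex-disjoint paths from $s$ to $i$ and from $o$ to $u$.
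\end{proof}

\end{document}
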